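\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage[T1]{fontenc}

\newcommand\Pp{\mathbb P}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\FF{\mathbb F}
\newcommand\kk{\Bbbk}
\newcommand\Oc{\mathcal O}
\newcommand\mm{\mathfrak m}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\length}{length}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{coroll}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Nodal complete intersections of quadrics]{Complete intersections of four or more quadrics and their number of nodes via the corank stratification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
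We study how many nodes a complete intersection of quadrics can have. Given $c\geq 4$ and $n>c$, we prove that a nodal complete intersection of $c$ quadrics in $\Pp^n$ has at most $2^{c-3}\binom{n+1}{c-1}$ nodes, and we construct examples with at least $\frac{2^{c-1}}{c}\binom{n}{c-1}$ nodes. For four quadrics this solves the problem asymptotically: the maximal number of nodes lies between $2\binom n3$ and $2\binom{n+1}3$, hence it is $\frac13n^3+O(n^2)$. The upper bound comes from a description of the scheme swept out by the vertices of the singular quadrics of the system. It holds for arbitrary isolated hypersurface singularities and in every characteristic different from two. For every $c\geq4$ we also obtain an asymptotically sharp bound on the number of quadrics of corank $c$ in the system.
\end{abstract}

\maketitle

\section*{Introduction}

It is a classical problem to find the largest number of nodes on a projective variety defined by equations of given degrees. For surfaces in $\Pp^3$ the answers in degrees $3,4,5,6$ are $4,16,31,65$ (see \cite{Be2}, \cite{Ba}, \cite{JR}), and Miyaoka \cite{Mi} gave a bound in every degree. For hypersurfaces of any dimension one has the bound conjectured by Arnold and proved by Varchenko \cite{Va}.

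When the degree is fixed and the dimension grows, matching upper and lower bounds are rare. Kalker \cite{Ka} showed that Varchenko's bound is attained by cubics in all dimensions, whereas the quartics of Goryunov \cite{Go} reach about $86\%$ of it. An overview can be found in \cite{SLS}.

Much less is known in higher codimension, where the first case to consider is that of an intersection $X\subset\Pp^n$ of $c$ quadrics. Denote by $\mu_c(n)$ the maximal number of nodes of such a complete intersection, when it has no other singularities. For pencils of quadrics the singularities are read off from the Segre symbol. For nets they are governed by those of a plane curve, the discriminant (see Beauville \cite{Be1} and Wall \cite{Wa}). From $c=4$ on, the discriminant is singular even when $X$ is general, and it can be non-normal when $X$ is smooth. Extremal problems for the topology of real intersections of quadrics are studied in \cite{DIK} and \cite{Le}, but for $\mu_c(n)$ with $c\geq4$ we know only of two estimates of a general nature, both over $\CC$.

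The first one is given by the generalized Pl\"ucker formula \cite{Kl}. It reads $\mu_c(n)\leq 2^{c-1}\binom{n-1}{c-1}$, which for four quadrics grows like $\frac43n^3$. The second one applies when $\dim X=2m$ is even. The vanishing cycles of the nodes are then independent Hodge classes, so their number is at most the primitive Hodge number $h^{m,m}$ of a smooth complete intersection. For four quadrics this grows like $\frac5{12}n^3$.

In this paper we show that neither estimate is asymptotically sharp for four quadrics, and we find the correct constant.

\vskip 8pt
\noindent
{\bf Theorem} (see Theorem \ref{thm:four})
{\em Over an algebraically closed field of characteristic different from two, for every $n\geq5$ one has
$$2\binom n3\;\leq\;\mu_4(n)\;\leq\;2\binom{n+1}3 .$$
In particular, $\mu_4(n)=\frac13n^3+O(n^2)$.}
\vskip 8pt

Thus the upper bound in $\Pp^n$ coincides with the lower bound in $\Pp^{n+1}$. Both inequalities are instances of results valid for any number of quadrics.

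\vskip 8pt
\noindent
{\bf Theorem} (see Theorems \ref{thm:upper} and \ref{thm:lower})
{\em Let $n>c\geq4$.
\begin{itemize}
\item[(i)] Let $X\subset\Pp^n$ be a complete intersection of $c$ quadrics with only isolated hypersurface singularities. Let $\delta$ be the number of its singular points, and let $t$ be the number of quadrics of corank $c$ in the linear system defining $X$. Then
$$t\leq\frac1c\binom{n+1}{c-1}\qquad\text{and}\qquad \delta\leq2^{c-3}\left(\binom{n+1}{c-1}-(c-4)\,t\right).$$
\item[(ii)] There is a nodal $X$ with $t\geq\frac1c\binom n{c-1}$ and $\delta=2^{c-1}t$.
\end{itemize}}
\vskip 8pt

For $c\geq5$ this determines the leading term of $\mu_c(n)$ only up to the factor $c/4$, and the exact constant remains open (see Remark \ref{rem:compare}).

The proof of (i) starts by replacing $X$ with a divisor in $\Pp^{c-1}\times\Pp^n$ having the same number of singular points. This is the Cayley trick; in the form which matches the nodes of a zero-locus with the double points of a divisor in a projective bundle, it is used by Flamini \cite[\S3]{Fl} for curves on threefolds. The singular points of our divisor lie on the scheme $Z$ of pairs consisting of a quadric and a point of its vertex. The main step is to show that the only components of $Z$ of excess dimension are the vertices of the quadrics of corank $c$, and that each of them lowers the degree of the rest of $Z$ by at least $c$. An excess component carries at most $2^{c-1}$ singular points. The other singular points are counted, each at least twice, by B\'ezout's theorem on the rest of $Z$. For $c=4$ these two contributions balance exactly.

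The examples in (ii) are diagonal. The link between diagonal intersections of quadrics and arrangements of hyperplanes is well known (see \cite{Hi}, \cite{Te}). The arrangements we use come from finite subgroups of elliptic normal curves. They are borrowed from the orchard problem and its higher-dimensional versions, see \cite{BGS}, \cite{GT} and \cite{LS}.

There are five sections. Section \ref{S:1} fixes the notation and states the two results of intersection theory that we need. In Section \ref{S:2} we compare the singularities of $X$ with those of the associated divisor. Section \ref{S:3} contains the description of $Z$ (Theorem \ref{thm:kernel}), from which the upper bound is deduced in Section \ref{S:4}. In Section \ref{S:5} we construct the examples and discuss the sharpness of the bounds.

\section{Notation and Preliminaries}\label{S:1}

The ground field $\kk$ is algebraically closed, of characteristic different from $2$. If $U$ is a vector space, $\Pp(U)$ is the space of its one-dimensional subspaces. We use the same letter for a non-zero vector and for the point it defines. A {\em node} of a scheme of dimension $m$ is a point at which the completed local ring is $\kk[[w_0,\ldots,w_m]]/(g)$, where $g$ has order two and non-degenerate quadratic part.

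Throughout the paper $n>c\geq4$ are integers, and
$$V=\kk^{n+1},\qquad W=\kk^c,\qquad \Pp^n=\Pp(V),\qquad \Pi=\Pp(W)\cong\Pp^{c-1}.$$
The first projection of $\Pi\times\Pp^n$ is denoted by $\pi$, and the pull-back of the hyperplane class of $\Pp^n$ by $H$.

Given symmetric matrices $M_1,\ldots,M_c$ of size $n+1$ and $\lambda\in W$, we put
$$M(\lambda)=\sum_{i=1}^c\lambda_iM_i,\qquad Q_\lambda(x)=x^TM(\lambda)x,\qquad K_\lambda=\ker M(\lambda)\subset V .$$
The {\em corank} of $Q_\lambda$ is $\dim K_\lambda$, and its {\em vertex} is $\Pp(K_\lambda)$. We write $Q_i(x)=x^TM_ix$, and we denote by $X\subset\Pp^n$ the scheme $Q_1=\cdots=Q_c=0$.

We shall use the following two standard facts.

\vskip 6pt
\noindent
{\bf Theorem} (B\'ezout, see \cite[Propositions 7.1 and 14.1]{Fu})
{\em Let $Y$ be a projective scheme of pure dimension $d$ and $L$ a line bundle on $Y$. Let $S$ be the common zero scheme of $d$ sections of $L$, and assume that $S$ is finite. Then the intersection number $L^d\cdot[Y]$ is a sum of positive integers indexed by the points of $S$. At a point $p$ where $Y$ is Cohen--Macaulay, the corresponding integer is the length of $\Oc_{S,p}$.}

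\vskip 6pt
\noindent
{\bf Theorem} (Giambelli, see \cite[Theorem 14.4]{Fu})
{\em Let $A$ be an $a\times b$ matrix of linear forms on $\Pp^r$, with $a-b+1=r\geq1$. If the scheme defined by the $b\times b$ minors of $A$ is finite, then its length is $\binom ar$.}

\section{Basic definitions and the associated divisor}\label{S:2}

In this section we introduce the class of varieties to which our upper bound applies, and we lift their singular points to $\Pi\times\Pp^n$.

\begin{definition}\label{def:adm}
We call $X$ {\em admissible} if it has pure dimension $n-c$ and finitely many singular points, at each of which the Jacobian matrix of $Q_1,\ldots,Q_c$ has rank $c-1$. In other words, $X$ is a complete intersection with isolated hypersurface singularities. We then put $\delta=|\Sing(X)|$.

We call $X$ {\em nodal} if it has pure dimension $n-c$ and all its singular points are nodes. A nodal $X$ is admissible. The maximum of $\delta$ over all nodal $X$ is denoted by $\mu_c(n)$.
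\end{definition}

Consider the divisor
$$D=\{(\lambda,x)\;|\;Q_\lambda(x)=0\}\subset\Pi\times\Pp^n .$$
The derivatives of its equation with respect to $\lambda$ are the $Q_i(x)$, and those with respect to $x$ are the entries of $2M(\lambda)x$. Hence the set of singular points of $D$ is
\begin{equation}\label{eq:sigma}
\Sigma=\{(\lambda,x)\;|\;x\in X\cap\Pp(K_\lambda)\}.
\end{equation}

The next statement is the analogue, in our situation, of the correspondence in \cite[\S3]{Fl}.

\begin{proposition}\label{prop:cayley}
The scheme $X$ is admissible if and only if $\Sigma$ is finite. In this case:
\begin{itemize}
\item[(i)] the second projection is a bijection $\Sigma\to\Sing(X)$;
\item[(ii)] a point $(\lambda,x)\in\Sigma$ is a node of $D$ if and only if $x$ is a node of $X$.
\end{itemize}
\end{proposition}

\begin{proof}
The fibre of $\Sigma$ over $x\in X$ is the projectivized kernel of the linear map $\lambda\mapsto M(\lambda)x$. The rank of this map is the rank of the Jacobian matrix at $x$. Therefore $\Sigma$ is finite if and only if this rank is $c$ outside a finite subset of $X$, and $c-1$ on that subset. Every component of $X$ has dimension at least $n-c\geq1$, so this condition forces $X$ to have pure dimension $n-c$. This proves the first assertion and (i).

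For (ii), we may assume that $\lambda=(1,0,\ldots,0)$. Work in an affine chart of $\Pp^n$ centred at $x$. The differential of $Q_1$ vanishes at $x$, while those of $Q_2,\ldots,Q_c$ are independent. Complete $z_2=Q_2,\ldots,z_c=Q_c$ to a system of formal coordinates $(z,w)$ at $x$, and write
$$Q_1=g(w)+\sum_{i=2}^cz_ih_i(z,w).$$
Here $g$ has order at least two and $h_i(0,0)=0$. The completed local ring of $X$ at $x$ is $\kk[[w]]/(g)$. In the chart $\lambda_1=1$ the equation of $D$ is
$$g(w)+\sum_{i=2}^cz_iu_i,\qquad u_i=\lambda_i+h_i(z,w),$$
and $(u,z,w)$ are formal coordinates at $(\lambda,x)$. The quadratic part of this equation is non-degenerate exactly when that of $g$ is.
\end{proof}

\section{Description of the kernel scheme $Z$ and its degree}\label{S:3}

In this section $X$ is admissible. For $j\geq1$, consider the locally closed subset
$$\Delta_j=\{\lambda\in\Pi\;|\;\dim K_\lambda=j\},$$
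with its reduced structure. The finiteness of $\Sigma$ bounds the dimensions of these strata.

\begin{lemma}\label{lem:strata}
The set $\Delta_j$ is empty for $j>c$, it is finite for $j=c$, and
$$\dim\Delta_j\leq c-1-j\qquad\text{for }1\leq j\leq c-1 .$$
\end{lemma}

\begin{proof}
Let $T$ be an irreducible component of $\Delta_j$, of dimension $s$. Let $\widehat T\subset W\setminus\{0\}$ be the cone over $T$, and let $\lambda$ be a smooth point of $\widehat T$. The matrix $M$ has constant rank on the reduced scheme $\widehat T$, so its kernels form a vector bundle there. Hence any $x\in K_\lambda$ extends to a local section $\xi$ of this bundle.

Differentiating the identity $M\xi=0$ along a vector $\eta\in W$ tangent to $\widehat T$ at $\lambda$, we get
$$M(\eta)x+M(\lambda)\xi'=0$$
for some $\xi'\in V$. Since $M(\lambda)$ is symmetric, $x^TM(\lambda)=0$. Multiplying on the left by $x^T$ therefore gives $Q_\eta(x)=0$.

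Thus $Q_\eta$ vanishes identically on $K_\lambda$ for all $\eta$ in a subspace of $W$ of dimension $s+1$. It follows that $X\cap\Pp(K_\lambda)$ is cut out in $\Pp(K_\lambda)\cong\Pp^{j-1}$ by $c-1-s$ equations.

Suppose that $j+s\geq c$. Then $X\cap\Pp(K_\lambda)$ is non-empty, of dimension at least $j+s-c$, for every smooth point $\lambda$ of $T$. By \eqref{eq:sigma},
$$\dim\Sigma\geq s+(j+s-c).$$
As $\Sigma$ is finite, both summands vanish, so $s=0$ and $j=c$. In all other cases $j+s\leq c-1$, and the lemma follows.
\end{proof}

\begin{definition}\label{def:kernel}
The {\em kernel scheme} $Z\subset\Pi\times\Pp^n$ is the subscheme defined by the $n+1$ bilinear equations $M(\lambda)x=0$. We denote by $Z^\circ$ the open subscheme $Z\setminus\pi^{-1}(\Delta_c)$, and by $\overline Z$ its schematic closure in $Z$. Finally, we put $t=|\Delta_c|$.
\end{definition}

The expected dimension of $Z$ is $c-2$, whereas each of the $t$ fibres over $\Delta_c$ is a $\Pp^{c-1}$. The following result shows that there is no other excess, and it estimates how much of the degree these fibres absorb.

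\begin{theorem}\label{thm:kernel}
Let $X$ be admissible. Then:
\begin{itemize}
\item[(i)] $Z^\circ$ is a local complete intersection of pure dimension $c-2$;
\item[(ii)] the integer $e=H^{c-2}\cdot[\overline Z]$ is non-negative and satisfies
\begin{equation}\label{eq:degree}
e+c\,t\leq\binom{n+1}{c-1};
\end{equation}
\item[(iii)] at every point of $\Sigma$, the Zariski tangent space of $Z$ has dimension at least $c-1$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Over $\Delta_j$ the fibres of $Z$ have dimension $j-1$. By Lemma \ref{lem:strata}, it follows that $\dim Z^\circ\leq c-2$. On the other hand, $Z^\circ$ is locally defined by $n+1$ equations in a smooth variety of dimension $n+c-1$. This proves (i). In particular $Z^\circ$ is Cohen--Macaulay, $\overline Z$ has pure dimension $c-2$, and $\dim(\overline Z\setminus Z^\circ)\leq c-3$.

\smallskip
\noindent
(ii) Let $U\subset V$ be a general subspace of codimension $c-2$. The hyperplanes of $\Pp^n$ pull back to a linear system without base points on $\overline Z$. Hence the scheme
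$$S=\overline Z\cap(\Pi\times\Pp(U))$$
is finite and contained in $Z^\circ$. By (i) and B\'ezout's theorem, $\length S=e$. Moreover, since $\Delta_c$ is finite and $U$ is general,
\begin{equation}\label{eq:two}
\dim(K_\lambda\cap U)=2\qquad\text{for all }\lambda\in\Delta_c .
\end{equation}

Let $A(\lambda)$ be the restriction to $U$ of the linear map $M(\lambda)$. It is a matrix of linear forms on $\Pi$ with $n+1$ rows and $n+3-c$ columns. Let $\Gamma\subset\Pi$ be the scheme defined by its maximal minors. The support of $\Gamma$ consists of the points $\lambda$ with $K_\lambda\cap U\neq0$, so it is the finite set $\pi(S)\sqcup\Delta_c$. Since $(n+1)-(n+3-c)+1=c-1$, Giambelli's theorem gives
\begin{equation}\label{eq:giambelli}
\length\Gamma=\binom{n+1}{c-1}.
\end{equation}

We now estimate this length point by point. Let $\lambda\in\Gamma$, let $\mm$ be the maximal ideal of $\Oc_{\Pi,\lambda}$, and put $j=\dim(K_\lambda\cap U)$. By row and column operations over $\Oc_{\Pi,\lambda}$, we can bring $A$ to the form
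$$\begin{pmatrix}I&0\\0&A'\end{pmatrix},$$
where $I$ is an identity matrix and $A'$ is a $(c-2+j)\times j$ matrix with entries in $\mm$. The ideal of $\Gamma$ at $\lambda$ is generated by the $j\times j$ minors of $A'$.

Suppose that $\lambda\notin\Delta_c$. The fibre $\Pp(K_\lambda\cap U)$ of $S$ is finite, so $j=1$. Over a neighbourhood of $\lambda$, the scheme $S$ is defined by $Au=0$, with $u\in\Pp(U)$. In the above normal form, these equations say that all coordinates of $u$ except the last one vanish, and that the entries of the column $A'$ vanish. Hence $\pi$ maps $S$ isomorphically onto $\Gamma$ near $\lambda$. The points of $\Gamma\setminus\Delta_c$ therefore contribute exactly $\length S=e$ to \eqref{eq:giambelli}.

Suppose that $\lambda\in\Delta_c$. Then $j=2$ by \eqref{eq:two}, so the ideal of $\Gamma$ is contained in $\mm^2$. Since $\dim\Pi=c-1$, we get
$$\length\Oc_{\Gamma,\lambda}\geq\length(\Oc_{\Pi,\lambda}/\mm^2)=c .$$
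Adding up all contributions, we obtain \eqref{eq:degree}.

\smallskip
\noindent
(iii) Let $p=(\lambda,x)\in\Sigma$. The differential at $p$ of the equations of $Z$ is induced by the map
$$W\oplus V\longrightarrow\kk^{n+1},\qquad(\eta,y)\longmapsto M(\eta)x+M(\lambda)y .$$
We have $x^TM(\eta)x=0$ because $x\in X$, and $x^TM(\lambda)y=0$ because $x\in K_\lambda$. So the image of this map lies in the hyperplane $\{v\;|\;x^Tv=0\}$, and its rank is at most $n$. Thus $\dim T_pZ\geq(n+c-1)-n=c-1$.
\end{proof}

\begin{remark}
The scheme $Z^\circ$ may be reducible or non-reduced, and it may have components which are contracted by $\pi$. None of this matters in the sequel, where we only use that $Z^\circ$ is Cohen--Macaulay of the expected dimension.
\end{remark}

\section{A uniform upper bound for the number of singular points}\label{S:4}

We can now count the points of $\Sigma$, treating separately those which lie over $\Delta_c$ and those which lie on $Z^\circ$.

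\begin{proposition}\label{prop:count}
Let $X$ be admissible. Then:
\begin{itemize}
\item[(i)] over each $\lambda\in\Delta_c$ there are at most $2^{c-1}$ points of $\Sigma$;
\item[(ii)] $|\Sigma\cap Z^\circ|\leq2^{c-3}e$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The quadric $Q_\lambda$ vanishes on its own vertex. Hence the finite set $X\cap\Pp(K_\lambda)$ is cut out in $\Pp(K_\lambda)\cong\Pp^{c-1}$ by $c-1$ quadrics, and B\'ezout's theorem applies.

\smallskip
\noindent
(ii) The forms $Q_\eta(x)$, for $\eta\in W$, define sections of $\Oc_{\overline Z}(2H)$. By \eqref{eq:sigma}, their common zero set is $\Sigma\cap\overline Z$, which is finite. Therefore a general $Q_\eta$ does not vanish identically on any member of a given finite collection of positive-dimensional subvarieties of $\overline Z$. Choosing $\eta_1,\ldots,\eta_{c-2}$ successively in this way, we obtain a finite scheme
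$$S'=\overline Z\cap\{Q_{\eta_1}=\cdots=Q_{\eta_{c-2}}=0\},$$
which contains $\Sigma\cap Z^\circ$.

Let $p\in\Sigma\cap Z^\circ$. Near $p$ we have $\overline Z=Z$, and $S'$ is defined in $Z$ by $c-2$ equations. By Theorem \ref{thm:kernel}(iii), the tangent space of $S'$ at $p$ is not zero, so $\length\Oc_{S',p}\geq2$. By Theorem \ref{thm:kernel}(i), $\overline Z$ is Cohen--Macaulay at $p$. B\'ezout's theorem now gives
$$2\,|\Sigma\cap Z^\circ|\leq(2H)^{c-2}\cdot[\overline Z]=2^{c-2}e ,$$
as required.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $n>c\geq4$ and let $X\subset\Pp^n$ be an admissible complete intersection of $c$ quadrics. Let $\delta$ be the number of its singular points and $t$ the number of quadrics of corank $c$ in its linear system. Then $t\leq\frac1c\binom{n+1}{c-1}$, and
\begin{equation}\label{eq:upper}
\delta\leq2^{c-3}\left(\binom{n+1}{c-1}-(c-4)\,t\right).
\end{equation}
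In particular, $\mu_c(n)\leq2^{c-3}\binom{n+1}{c-1}$.
\end{theorem}

\begin{proof}
The bound on $t$ follows from \eqref{eq:degree}, since $e\geq0$. By Proposition \ref{prop:cayley} we have $\delta=|\Sigma|$, and by Proposition \ref{prop:count}
$$|\Sigma|\leq2^{c-1}t+2^{c-3}e=2^{c-3}(4t+e).$$
Substituting $e\leq\binom{n+1}{c-1}-ct$ gives \eqref{eq:upper}.
\end{proof}

\section{Sharpness results via arrangements and elliptic normal curves}\label{S:5}

Let $\ell_0,\ldots,\ell_n$ be linear forms on $W$. They define the diagonal system of quadrics
\begin{equation}\label{eq:diag}
Q_\lambda(x)=\sum_{j=0}^n\ell_j(\lambda)\,x_j^2 .
\end{equation}

\begin{proposition}\label{prop:diag}
Assume that any $c-1$ of the forms $\ell_j$ are linearly independent, and that no $c+1$ of them have a common zero in $\Pi$. Let $t$ be the number of points of $\Pi$ at which $c$ of the forms vanish. Then the scheme $X$ defined by \eqref{eq:diag} is a nodal complete intersection with exactly $2^{c-1}t$ nodes, and $t=|\Delta_c|$.
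\end{proposition}

\begin{proof}
For $\lambda\in\Pi$, put $J=\{j\;|\;\ell_j(\lambda)=0\}$, so that $|J|\leq c$. The space $K_\lambda$ consists of the vectors supported on $J$. In particular $t=|\Delta_c|$. A point $x\in\Pp(K_\lambda)$ lies on $X$ if and only if
\begin{equation}\label{eq:relation}
\sum_{j\in J}x_j^2\,\ell_j=0\quad\text{in }W^\vee .
\end{equation}
If $|J|\leq c-1$, the forms involved are independent and \eqref{eq:relation} has no non-zero solution.

Suppose that $|J|=c$, say $J=\{0,\ldots,c-1\}$. The forms $\ell_1,\ldots,\ell_{c-1}$ are a basis of the space of forms vanishing at $\lambda$. Thus $J$ determines $\lambda$, and there is a unique relation
$$\ell_0+a_1\ell_1+\cdots+a_{c-1}\ell_{c-1}=0 .$$
All the $a_j$ are non-zero, because any $c-1$ of the forms are independent. The solutions of \eqref{eq:relation} are then the $2^{c-1}$ points
$$x=(1:\pm\sqrt{a_1}:\cdots:\pm\sqrt{a_{c-1}}:0:\cdots:0).$$
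Hence $\Sigma$ consists of $2^{c-1}t$ points, and $X$ is admissible by Proposition \ref{prop:cayley}.

It remains to check that each such $(\lambda,x)$ is a node of $D$. Work in the chart $x_0=1$ and in an affine chart of $\Pi$ containing $\lambda$. The equation of $D$ becomes
$$\sum_{j=1}^{c-1}\ell_j\,(x_j^2-a_j)+\sum_{j=c}^n\ell_j\,x_j^2 .$$
The functions $u_j=\ell_j$ and $v_j=x_j^2-a_j$, for $1\leq j\leq c-1$, together with $x_c,\ldots,x_n$, form a system of local parameters at $(\lambda,x)$. The quadratic part of the equation is $\sum_{j<c}u_jv_j+\sum_{j\geq c}\ell_j(\lambda)x_j^2$. It is non-degenerate, since $\ell_j(\lambda)\neq0$ for $j\geq c$. We conclude by Proposition \ref{prop:cayley}(ii).
\end{proof}

We apply this to the configurations used in \cite{LS} for the orchard problem in higher dimension.

\begin{theorem}\label{thm:lower}
For all $n>c\geq4$ there is a nodal complete intersection of $c$ quadrics in $\Pp^n$ with
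$$t\geq\frac1c\binom n{c-1}\qquad\text{and}\qquad\delta=2^{c-1}t .$$
In particular, $\mu_c(n)\geq\frac{2^{c-1}}c\binom n{c-1}$.
\end{theorem}

\begin{proof}
Let $E$ be an elliptic curve with origin $o$, chosen to be ordinary if $\kk$ has positive characteristic. Then $E(\kk)$ has a subgroup $G=\{p_0,\ldots,p_n\}$ of order $n+1$. For $g\in G$, let $t(g)$ be the number of $c$-element subsets of $G$ whose sum is $g$. Since $\sum_{g\in G}t(g)=\binom{n+1}c$, we can choose $g$ with
$$t(g)\geq\frac1{n+1}\binom{n+1}c=\frac1c\binom n{c-1}.$$

The line bundle $L=\Oc_E((c-1)[o]+[g])$ has degree $c$, so we may identify $W$ with $H^0(E,L)$. Let $\ell_j$ be the evaluation at $p_j$, with respect to some basis of the fibre of $L$ at $p_j$.

If $B$ is a sum of $c-1$ distinct points of $E$, then $L(-B)$ has degree one, so $h^0(L(-B))=1$. Hence any $c-1$ of the $\ell_j$ are independent. A non-zero section of $L$ has at most $c$ zeros, so no $c+1$ of the $\ell_j$ have a common zero in $\Pi$. Finally, $c$ distinct points form the divisor of a section of $L$ if and only if their sum in $E$ is $g$, and the section is then unique up to a scalar. Proposition \ref{prop:diag} therefore applies with $t=t(g)$.
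\end{proof}

For four quadrics, the leading terms of the two bounds agree.

\begin{theorem}\label{thm:four}
For every $n\geq5$,
$$2\binom n3\leq\mu_4(n)\leq2\binom{n+1}3 ,$$
so that $\mu_4(n)=\frac13n^3+O(n^2)$. The same inequalities hold for the maximal number of singular points of a complete intersection of four quadrics in $\Pp^n$ with isolated hypersurface singularities.
\end{theorem}

\begin{proof}
Put $c=4$ in Theorems \ref{thm:upper} and \ref{thm:lower}.
\end{proof}

For the quadrics of corank $c$, the bounds agree in every codimension.

\begin{coroll}\label{cor:corank}
Let $n>c\geq4$. The largest value of $t$ among admissible (or nodal) complete intersections of $c$ quadrics in $\Pp^n$ lies between $\frac1c\binom n{c-1}$ and $\frac1c\binom{n+1}{c-1}$. For fixed $c$ it is therefore asymptotic to $n^{c-1}/c!$.
\end{coroll}

\begin{proof}
This is the part of Theorems \ref{thm:upper} and \ref{thm:lower} which concerns $t$.
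\end{proof}

\begin{remark}\label{rem:explicit}
One obtains explicit equations by replacing $E$ with the multiplicative group. Let $\kk=\CC$, let $n\geq6$ be even, and let $\zeta$ be a primitive $(n+1)$-th root of unity. Consider
$$\sum_{j=0}^nx_j^2=\sum_{j=0}^n\zeta^jx_j^2=\sum_{j=0}^n\zeta^{-j}x_j^2=\sum_{j=0}^n(\zeta^{2j}+\zeta^{-2j})\,x_j^2=0 .$$
Here $\ell_j(\lambda)$ is, up to a non-zero factor, the value at $z=\zeta^j$ of the polynomial
$$\lambda_1z^2+\lambda_2z^3+\lambda_3z+\lambda_4(z^4+1).$$
So any three of the $\ell_j$ are independent, no five have a common zero, and four have a common zero exactly when their indices add up to $0$ modulo $n+1$. Since $n+1$ is odd, translating the indices shows that all sums occur equally often. Thus $t=\frac1{n+1}\binom{n+1}4$, and this variety has exactly $2\binom n3$ nodes and no other singularities.
\end{remark}

\begin{remark}\label{rem:equality}
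The upper bound of Theorem \ref{thm:four} can be attained. Let $\kk$ have characteristic $3$, and take for $\ell_0,\ldots,\ell_9$ the ten points of an elliptic quadric in $\Pp^3(\FF_3)$. No three of them are collinear, and the plane through any three contains exactly four. Hence $t=\frac14\binom{10}3=30$. By Proposition \ref{prop:diag} we get a nodal intersection of four quadrics in $\Pp^9$ with $240=2\binom{10}3$ nodes. So $\mu_4(9)=240$ in characteristic $3$.
\end{remark}

\begin{remark}\label{rem:cy}
For $n=7$, Theorem \ref{thm:four} shows that a nodal Calabi--Yau threefold of type $(2,2,2,2)$ has at most $112$ nodes. An example with $96$ nodes is the Siegel modular threefold studied by van Geemen and Nygaard \cite{GN}.
\end{remark}

\begin{remark}\label{rem:compare}
For $c\geq5$, Theorems \ref{thm:upper} and \ref{thm:lower} give
$$\frac{2^{c-1}}c\binom n{c-1}\leq\mu_c(n)\leq2^{c-3}\binom{n+1}{c-1}.$$
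For large $n$, the upper bound improves on the Pl\"ucker bound by a factor of $4$. Over $\CC$ and in even dimension, it should also be compared with the middle Hodge number, which is asymptotic to $2^{1-c}\binom{2c-2}{c-1}\binom n{c-1}$. Our bound is asymptotically the smaller of the two for $c=4,5$, and the larger for $c\geq6$.

We do not know whether the lower bound is asymptotically sharp for $c\geq5$. By Proposition \ref{prop:count}(i) and Corollary \ref{cor:corank}, a family of examples with a larger leading coefficient would need a positive proportion of its nodes on the vertices of quadrics of corank less than $c$.
\end{remark}

\end{document}
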